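\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb}
\usepackage{microtype}

\newcommand{\dd}[1]{\mathrm{d}{#1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Mumford--Shah minimizers on a half-plane]{An elementary classification\\
of Mumford--Shah minimizers on a half-plane\\
with Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deangelis's classification of Dirichlet boundary
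blow-ups for the planar Mumford--Shah functional. It consists of one inner
variation along a logarithmic vector field and two explicit comparisons,
and it needs no regularity theory, compactness theorem or monotonicity
formula. The same proof covers minimizers whose discontinuity set does not
meet the boundary: on a half-plane with zero datum, the discontinuity set
of every generalized minimizer is empty or a line parallel to the boundary.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

The Dirichlet problem for the functional of Mumford and Shah
\cite{MumfordShah} is posed on a bounded domain $\Omega\subset\R^2$, with
$\partial\Omega$ and a datum $g\colon\partial\Omega\to\R$ of class
$C^{1,\gamma}$. One minimizes
\begin{equation}
\label{eq: functional}
 \int_{\Omega\setminus K}|\nabla u|^2+\HH^1(K)
\end{equation}
over closed sets $K\subset\overline\Omega$ and functions
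$u\in W^{1,2}(\Omega\setminus K)$ equal to $g$ on
$\partial\Omega\setminus K$. Minimizers exist by \cite{carriero-leaci},
and they model antiplane brittle fracture \cite{francfort-marigo}. For the
interior theory we refer to the monographs
\cite{david-book,delellis-focardi-book} and to the recent solutions of the
Mumford--Shah conjecture \cite{deangelis-interior,openai}. Our subject is
the behavior of the discontinuity set $K$ where it touches
$\partial\Omega$.

\subsection*{Boundary blow-ups}
Given $z_0\in K\cap\partial\Omega$, a blow-up at $z_0$ is a subsequential
limit, as $r\downarrow0$, of the sets $(K-z_0)/r$ and the functions
$r^{-1/2}(u(z_0+r\,\cdot)-g(z_0))$, where additive constants may be
adjusted on components that do not reach the boundary. Deangelis showed in
\cite[Section~2.2]{deangelis-2024} that, after a rotation, such a limit is a
generalized minimizer on the upper half-plane $U$ with zero boundary
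datum. Its discontinuity set contains the origin. Classifying blow-ups is
therefore a question about generalized minimizers on $U$, whose definition
is given in Section~\ref{section: definitions}.

\subsection*{Previous results and the main theorem}
It was conjectured in \cite{deangelis-2024} that the discontinuity set of
a boundary blow-up is always $\partial U$. Deangelis proved this in
\cite[Theorem~2.1]{deangelis-boundary}: a normalized generalized minimizer
$(K,u)$ on $U$ with $K\cap\partial U\neq\emptyset$ has $K=\partial U$ and
$u$ constant. That theorem is the new ingredient of the global regularity
result \cite[Theorem~1.1]{deangelis-boundary}, and it enters the short
proof of the minimality of the cracktip in \cite{DDF}.

The proof in \cite{deangelis-boundary}, the only one we know of, passes to
blow-downs and distinguishes cases according to whether $K$ disconnects
the plane. It rests on five results of \cite{deangelis-2024}: boundary
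epsilon-regularity, compactness of generalized minimizers, a monotonicity
formula of David--L\'eger type, and the classifications of minimizers with
$\nabla u=0$ and of those with $K$ connected.

We prove the theorem directly from the definition, without any of these
results and without knowing that $K$ is rectifiable. The only tool beyond
basic properties of Sobolev functions, Hausdorff measure and holomorphic
functions is Weyl's lemma. Moreover, the hypothesis
$K\cap\partial U\neq\emptyset$ can be dropped.
Theorem~\ref{thm: main} shows that the list of minimizers with
$\nabla u=0$ in \cite[Theorem~2.13]{deangelis-2024} contains all normalized
generalized minimizers on $U$.

\subsection*{Proof strategy}
Extend $u$ by zero below $\partial U$, and let $\Omega_*$ be the component
of $\R^2\setminus K$ that contains the lower half-plane. The main step is
to show that $u=0$ on $\Omega_*$ (Proposition~\ref{prop: vanishing}). An
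inner variation is allowed if its vector field does not point downward
along $\partial U$. In complex notation, the fields
\[
 X_T(z)=i\log\frac{z+iT}{z+i},\qquad T>1,
\]
have this property, and their upward component tends to infinity locally
uniformly as $T\to\infty$. Yet their first-order cost is at most
$\pi^2/2$: they are holomorphic, so only the length term contributes, and
$K$ has linear growth. Adding $X_T$ thus makes any test field supported
away from $K$ admissible, at a cost independent of its size. It follows
that the Hopf differential $(\partial_xu-i\partial_yu)^2$ is holomorphic
off $K$, also across $\partial U$, and so it vanishes on $\Omega_*$.

Once $u=0$ on $\Omega_*$, the pair can be erased inside any bounded open
set, and one pays only for the part of its boundary outside $\Omega_*$.
Erasing in a triangle with one concave side shows that a nonempty $K$
contains a horizontal line (Proposition~\ref{prop: line}). Erasing in long
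thin rhombi shows that this line carries all the energy.

Several ideas come from earlier work. One-sided variations of the zero
extension, and unique continuation from the lower half-plane into
$\Omega_*$, are taken from \cite[Section~6]{deangelis-boundary}, where the
continuation argument is applied to a blow-down. Testing inner variations
with holomorphic fields is the mechanism behind L\'eger's formula
\cite{leger}; see also \cite{delellis-focardi-book} and
\cite[Section~3]{DFG}. Logarithmic weights are classical in half-plane
arguments of Phragm\'en--Lindel\"of and Carleman type \cite{levin}.
Lemma~\ref{lmm: erasing} is a variant of the usual energy upper bound
\cite[Lemma~2.1.2]{delellis-focardi-book}. The two comparisons are in the
spirit of convexity and rigidity arguments from the interior theory
\cite{david-leger,david-book}. Our contribution is the use of $X_T$ to
obtain $u=0$ on $\Omega_*$ for the minimizer itself, and the observation
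that these comparisons then finish the proof.

Section~\ref{section: definitions} contains the definitions and the
statement, and Section~\ref{section: competitors} describes the
competitors. The three steps above are carried out in
Sections~\ref{section: vanishing}--\ref{section: proof}.

\section{Definitions and main result}
\label{section: definitions}

\subsection*{The half-plane problem}
We identify $\R^2$ with $\C$ and write $z=x+iy$,
$\partial=\frac12(\partial_x-i\partial_y)$ and
$\dbar=\frac12(\partial_x+i\partial_y)$. Let $U=\{y>0\}$ and
$U^-=\{y<0\}$, and let $B_r$ be the open disc of radius $r$ about $0$.
Integrals with no measure indicated are taken with respect to area.

The following definitions are those of
\cite[Section~2]{deangelis-boundary}. A pair $(K,u)$ is \emph{admissible}
if $K\subset\overline U$ is closed, $u\in W^{1,2}_\loc(U\setminus K)$ has
zero trace on $\partial U\setminus K$, and
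\[
 E(K,u;O):=\int_{O\cap(U\setminus K)}|\nabla u|^2+\HH^1(K\cap O)<\infty
\]
for all bounded open $O\subset\C$. We always extend $u$ by zero outside
$U$. Given the finiteness of the energy, the conditions on $u$ then read
\[
 u\in W^{1,2}_\loc(\C\setminus K),\qquad u=0\ \text{ on }U^-.
\]
Since $K$ has zero area, we regard $\nabla u$ as an element of
$L^2_\loc(\C;\R^2)$.

A \emph{competitor} for $(K,u)$ in a bounded open set $O$ is an admissible
pair $(J,v)$ that equals $(K,u)$ outside $O$ and satisfies the separation
condition:
\begin{enumerate}[label=(S)]
\item\label{separation} if two points of $\C\setminus(O\cup K)$ are joined
by a path in $\C\setminus J$, then they lie in the same component of
$\C\setminus K$.
\end{enumerate}
An admissible pair $(K,u)$ is a \emph{generalized minimizer} on $U$ if
$E(K,u;O)\leq E(J,v;O)$ for all such $O$ and $(J,v)$. It is
\emph{normalized} if $\HH^1(K\cap O)>0$ for every open set $O$ that meets
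$K$.

\subsection*{Main result}

\begin{thm}[Classification of generalized minimizers]
\label{thm: main}
For a normalized generalized minimizer $(K,u)$ on $U$, one of the
following holds:
\begin{enumerate}[label=(\roman*)]
\item $K=\emptyset$ and $u=0$;
\item $K=\{y=a\}$ for some $a\geq0$, with $u=0$ on $\{y<a\}$ and $u$
constant on $\{y>a\}$.
\end{enumerate}
In particular, if $K$ meets $\partial U$, then $K=\partial U$ and $u$ is
constant in $U$.
\end{thm}

The last sentence is \cite[Theorem~2.1]{deangelis-boundary}. From now on
$(K,u)$ is a normalized generalized minimizer on $U$, and $\Omega_*$ is the
component of $\C\setminus K$ containing $U^-$.

\section{Two families of competitors}
\label{section: competitors}

\begin{lmm}[Erasing]
\label{lmm: erasing}
Let $W$ be a connected open set such that
$U^-\subset W\subset\C\setminus K$ and $u=0$ on $W$. Then, for every
bounded open set $O\subset\C$,
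\[
 E(K,u;O)\leq\HH^1\bigl(\partial O\setminus(W\cup K)\bigr).
\]
\end{lmm}

\begin{proof}
We may assume that the right-hand side is finite. Set
\[
 J=(K\setminus O)\cup(\partial O\setminus W),\qquad
 v=0\ \text{ in }O,\qquad v=u\ \text{ outside }O.
\]
The set $J$ is closed and contained in $\overline U$. Its complement is
the union of the open sets $O$, $W$ and $\C\setminus(\overline O\cup K)$,
with $v=0$ on the first two and $v=u$ on the third. Hence $(J,v)$ is
admissible.

Let $B$ be an open disc containing $\overline O$, and consider a path in
$\C\setminus J$ with endpoints outside $B$. If it misses $\overline O$, it
misses $K$. Otherwise its first and last points in $\overline O$ belong to
$\partial O\setminus J\subset W$. Replacing the portion between them by a
path in $W$ gives a path in $\C\setminus K$. So \ref{separation} holds in
$B$, and minimality yields
\[
 E(K,u;B)\leq E(J,v;B)
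 \leq E(K,u;B)-E(K,u;O)+\HH^1\bigl(\partial O\setminus(W\cup K)\bigr).
 \qedhere
\]
\end{proof}

The choice $W=U^-$, $O=B_r$ gives
\begin{equation}
\label{eq: growth}
 E(K,u;B_r)\leq\pi r\qquad(r>0).
\end{equation}

We shall use twice the following estimate. If $\Phi$ is a $C^1$ map from
an open subset of $\C$ to $\C$ and $S$ is a Borel subset of its domain
with $\HH^1(S)<\infty$, then
\begin{equation}
\label{eq: length}
 \HH^1(\Phi(S))\leq\int_S\|D\Phi\|\,\dd{\HH^1},
\end{equation}
where $\|\cdot\|$ is the operator norm. To see this, split $S$ into
countably many Borel pieces, each inside a disc on which $\|D\Phi\|$
oscillates by less than $\eps$. On each piece use that an
$\ell$-Lipschitz map multiplies $\HH^1$ by at most $\ell$. Then sum and let
$\eps\downarrow0$.

Define the Hopf differential
\[
 h=(\partial_xu-i\partial_yu)^2\in L^1_\loc(\C;\C).
\]
It satisfies $|h|=|\nabla u|^2$ and vanishes on $U^-$.

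\begin{lmm}[One-sided inner variations]
\label{lmm: variation}
If $X\in C^\infty_c(\C;\C)$ and $\im X\geq0$ on $\partial U$, then
\begin{equation}
\label{eq: variation}
 2\re\int_\C h\,\dbar X
 \leq\int_K\bigl(\re\partial X+|\dbar X|\bigr)\,\dd{\HH^1}.
\end{equation}
\end{lmm}

\begin{proof}
Let $B$ be an open disc containing $\supp X$. For small $t>0$, the map
$\Phi_t=\operatorname{Id}+tX$ is a diffeomorphism of $\C$ that fixes
$\C\setminus B$ pointwise. The function $y\mapsto\im\Phi_t(x+iy)$ is
increasing, and it is nonnegative at $y=0$. Thus
$\Phi_t(\overline U)\subset\overline U$, or equivalently
$\Phi_t^{-1}(U^-)\subset U^-$. The pair
$(K_t,u_t)=(\Phi_t(K),u\circ\Phi_t^{-1})$ is therefore admissible. It
satisfies \ref{separation} in $B$, because $\Phi_t^{-1}$ maps paths in
$\C\setminus K_t$ to paths in $\C\setminus K$.

A change of variables gives
\begin{align*}
 \int_B|\nabla u_t|^2-\int_B|\nabla u|^2
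 &=t\int_B\bigl(|\nabla u|^2\operatorname{div}X
       -2\nabla u\cdot DX\,\nabla u\bigr)+O(t^2)\\
 &=-2t\re\int_B h\,\dbar X+O(t^2).
\end{align*}
Since $D\Phi_t\,\xi=(1+t\,\partial X)\xi+t(\dbar X)\bar\xi$ for
$\xi\in\C$, we have $\|D\Phi_t\|=|1+t\,\partial X|+t|\dbar X|$. By
\eqref{eq: length},
\[
 \HH^1(K_t\cap B)-\HH^1(K\cap B)
 \leq t\int_K\bigl(\re\partial X+|\dbar X|\bigr)\,\dd{\HH^1}+O(t^2).
\]
The sum of the two energy differences is nonnegative by minimality.
Divide by $t$ and let $t\downarrow0$.
\end{proof}

\section{Vanishing on the lower component}
\label{section: vanishing}

\begin{prop}
\label{prop: vanishing}
The function $u$ vanishes on $\Omega_*$.
\end{prop}

\begin{proof}
For $T>1$, using the principal branch of the logarithm, set
\[
 X_T(z)=i\log\frac{z+iT}{z+i}.
\]
This function is holomorphic on $\{y>-1\}$, and $|X_T(z)|\leq C_T/|z|$ for
large $|z|$. On $\overline U$ we have $|z+i|\leq|z+iT|$, and hence
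\begin{gather}
\label{eq: lift}
 \im X_T=\log\frac{|z+iT|}{|z+i|}\geq0,\\
\label{eq: stretch}
 \re X_T'=\frac{y+T}{|z+iT|^2}-\frac{y+1}{|z+i|^2}
 \leq\frac{T-1}{|z+iT|^2}\leq\frac{T}{|z|^2+T^2}.
\end{gather}
By Fubini's theorem and \eqref{eq: growth}, the integral of the last
expression over $K$ is bounded independently of $T$:
\begin{equation}
\label{eq: cost}
 \int_K\frac{T}{|z|^2+T^2}\,\dd{\HH^1}
 =\int_0^\infty\frac{2rT\,\HH^1(K\cap B_r)}{(r^2+T^2)^2}\,\dd{r}
 \leq\int_0^\infty\frac{2\pi r^2T}{(r^2+T^2)^2}\,\dd{r}=\frac{\pi^2}{2}.
\end{equation}

Now take any $Y\in C_c^\infty(\C\setminus K;\C)$. By \eqref{eq: lift}, we
can fix $T$ so large that $\im X_T\geq|Y|$ on $\partial U$. Let
$\chi\in C_c^\infty(B_2;[0,1])$ equal $1$ on $B_1$, and put
$\chi_R=\chi(\cdot/R)$, with $R$ so large that $\supp Y\subset B_R$.
Choose $X\in C_c^\infty(\C;\C)$ with
\[
 X=Y+\chi_RX_T\qquad\text{on }\{y>-\tfrac12\}.
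\]
Then $\im X\geq0$ on $\partial U$, so Lemma~\ref{lmm: variation} applies.
Both integrals in \eqref{eq: variation} involve only $\overline U$, where
\[
 \dbar X=\dbar Y+X_T\,\dbar\chi_R,\qquad
 \partial X=\partial Y+\chi_RX_T'+X_T\,\partial\chi_R.
\]
The terms containing a derivative of $\chi_R$ are supported in
$B_{2R}\setminus B_R$ and are $O(R^{-2})$ as $R\to\infty$, with $T$ fixed.
By \eqref{eq: growth}, they contribute $O(R^{-1})$ to
\eqref{eq: variation}. Since $Y$ vanishes near $K$, we obtain from
\eqref{eq: stretch} and \eqref{eq: cost}
\[
 2\re\int_\C h\,\dbar Y
 \leq\int_K\chi_R\re X_T'\,\dd{\HH^1}+O(R^{-1})
 \leq\frac{\pi^2}{2}+O(R^{-1}).
\]
Letting $R\to\infty$ gives $2\re\int_\C h\,\dbar Y\leq\pi^2/2$ for every
$Y$. This applies equally to $\lambda Y$ for every $\lambda\in\C$, so
\[
 \int_\C h\,\dbar Y=0\qquad\text{for all }Y\in C_c^\infty(\C\setminus K;\C).
\]

By Weyl's lemma, a locally integrable distributional solution of
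$\dbar h=0$ agrees almost everywhere with a holomorphic function. Thus $h$
is holomorphic on $\C\setminus K$. It vanishes on $U^-$, and hence on the
connected open set $\Omega_*$. Therefore $u$ is constant on $\Omega_*$,
and the constant is $0$.
\end{proof}

We may now take $W=\Omega_*$ in Lemma~\ref{lmm: erasing}. For every
bounded open set $O$, this gives
\begin{equation}
\label{eq: comparison}
 E(K,u;O)\leq\HH^1\bigl(\partial O\setminus(\Omega_*\cup K)\bigr).
\end{equation}

\section{A line in the discontinuity set}
\label{section: line}

\begin{prop}
\label{prop: line}
Suppose that $K\neq\emptyset$, and let $a=\inf\{\im z:z\in K\}\geq0$. Then
$K$ contains the line $L=\{y=a\}$.
\end{prop}

\begin{proof}
The half-plane $\{y<a\}$ lies in $\Omega_*$. Suppose that some $p\in L$ is
not in $K$. For small $\eps>0$, the vertical segment
$[p-i\eps,p+i\eps]$ then lies in $\Omega_*$ as well. Pick $z_0\in K$ with
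$a\leq\im z_0<a+\eps$; necessarily $\re z_0\neq\re p$. For $N\in\R$ of the
right sign and large modulus, $z_0$ belongs to the open right triangle
$\Delta$ with vertices
\[
 p+i\eps,\qquad p-i\eps,\qquad p-i\eps+N.
\]
Both closed legs of $\Delta$ lie in $\Omega_*$.

Let $D$ be a closed disc that has the hypotenuse as a chord and does not
contain $z_0$. It suffices to place its center far away, on the side of
the hypotenuse opposite to $z_0$. Then
\begin{equation}
\label{eq: legs}
 \partial\Delta\setminus\operatorname{int}D\subset\Omega_*.
\end{equation}
Set $O=\Delta\setminus D$, and let $P\colon O\to\partial D$ be the radial
projection toward the center of $D$. We claim that
\begin{equation}
\label{eq: shadow}
 \partial O\setminus(\Omega_*\cup K)\subset P(K\cap O).
\end{equation}
Let $q$ belong to the left-hand side. By \eqref{eq: legs}, we have
$q\in\Delta\cap\partial D$. Move from $q$ radially away from $D$ until
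first reaching a point $q'\in\partial\Delta$. The open segment $(q,q')$
lies in $O$, and $q'\in\Omega_*$ by \eqref{eq: legs}. Since
$q\notin\Omega_*\cup K$, this open segment must contain a point of $K$.
That point projects to $q$, which proves \eqref{eq: shadow}.

If $D$ has center $w$ and radius $\rho$, then $\|DP(z)\|=\rho/|z-w|<1$ on
$O$. Also $0<\HH^1(K\cap O)<\infty$, because $z_0\in K\cap O$ and $(K,u)$
is normalized. Now \eqref{eq: comparison}, \eqref{eq: shadow} and
\eqref{eq: length} give
\[
 \HH^1(K\cap O)\leq\HH^1\bigl(P(K\cap O)\bigr)
 \leq\int_{K\cap O}\|DP\|\,\dd{\HH^1}<\HH^1(K\cap O),
\]
which is impossible.
\end{proof}

\section{Proof of the main theorem}
\label{section: proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
If $K=\emptyset$, then $\Omega_*=\C$, and $u=0$ by
Proposition~\ref{prop: vanishing}. Otherwise, let $a$ and $L\subset K$ be
as in Proposition~\ref{prop: line}, so that $\Omega_*=\{y<a\}$. For
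integers $n\geq1$, let $O_n$ be the open rhombus with vertices
$ia\pm n^3$ and $ia\pm in$. Only its two upper sides lie outside
$\Omega_*$, so \eqref{eq: comparison} gives
\[
 E(K,u;O_n)\leq2\sqrt{n^6+n^2}\leq2n^3+\frac1n.
\]
Subtracting $\HH^1(L\cap O_n)=2n^3$, we find
\[
 \int_{O_n}|\nabla u|^2+\HH^1\bigl((K\setminus L)\cap O_n\bigr)\leq\frac1n.
\]
The rhombi increase to the whole plane. Hence $\nabla u=0$ almost
everywhere and $\HH^1(K\setminus L)=0$, and normalization gives $K=L$.
Thus $u$ is constant on $\{y>a\}$, while it vanishes on $\{y<a\}$ by
Proposition~\ref{prop: vanishing}. Finally, if $K$ meets $\partial U$,
then $a=0$.
\end{proof}

\end{document}
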